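\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Rs}{\mathcal R^\star}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vv}{\mathsf v}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
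\newtheorem{assumption}{Assumption}

\title{Functional Linear Regression with Arbitrary Grids and Unknown
Eigenfunctions: Minimax Rates and Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider prediction in the functional linear model when each of $n$ curves is
measured with noise at $m$ points. Cai and Li (2026) obtained the minimax rates
for two designs, assuming that the covariance is diagonal in the trigonometric
basis. We remove this assumption and allow arbitrary grids. Let $\alpha>1/2$ be
the covariance decay and $s\ge0$ the smoothness of the slope. With unknown
eigenfunctions, we give an explicit formula for the minimax risk on every common
grid, sharp up to constants that do not depend on the grid. Equal spacing is
optimal and gives
\[
 n^{-\frac{2\alpha+2s}{2\alpha+2s+1}}+(nm)^{-\frac{2\alpha+2s}{4\alpha+2s+1}}+m^{-2\alpha}.
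\]
Under independent design the last term disappears. One adaptive procedure attains
both rates. We also find the rates when the covariance has no lower bound at all;
for $s>1/2$ the middle term then becomes $(nm)^{-1/2}$.

For a known eigenbasis and an unknown response noise level, we characterize the
minimax risk of every deterministic design, including subject-specific ones. With
a known eigenbasis, equal spacing need not be optimal: a union of two co-prime
grids lowers the identification term $m^{-4\alpha}$ of Cai and Li to
$m^{-8\alpha}$, and no common grid does better.
\end{abstract}

\section{Introduction}

Functional linear regression (FLR) predicts a scalar response by a linear
functional of a random curve. For fully observed curves its minimax theory is
classical \citep{HH07,CJ10,CY12}. A measured curve, however, is a finite list of
noisy values, so the available data are
\begin{equation}\label{eq:model}
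 Y_i=\ip{X_i}{\beta}+\varepsilon_i,\qquad Z_{ij}=X_i(t_{ij})+\delta_{ij},
 \qquad i\le n,\ j\le m .
\end{equation}
How well the slope $\beta$ can be estimated depends on $n$ and $m$, on where the
points $t_{ij}$ lie, and on what is known about the covariance $\Sigma$ of the curves.

\citet{CL26} gave a sharp answer when $\Sigma$ is diagonal in the trigonometric
basis, its eigenvalues are of order $(1+|r|)^{-2\alpha}$, and $\beta$ has Sobolev
smoothness $s$. Put
\[
 \nu=2\alpha+2s,\qquad \kappa=4\alpha+2s+1,\qquad
 r_{n,m}=n^{-\nu/(\nu+1)}+(nm)^{-\nu/\kappa}.
\]
Their minimax prediction rate is $r_{n,m}$ for independent uniform sampling points
and $r_{n,m}+m^{-\nu}+m^{-4\alpha}$ for a shared, equally spaced grid. They ask
what happens for other sampling protocols, for an unknown eigenbasis, and for a
covariance that is not aligned with the smoothness scale of $\beta$. For random
sampling points, \citet{YY26a,YY26b} have obtained the exponents of $r_{n,m}$
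without knowledge of the eigenfunctions. To our knowledge, no sharp rate was
available for a fixed grid with unknown eigenfunctions, or for a general grid.

This paper gives sharp results on each of the three questions.
Table~\ref{tab} lists the explicit rates. It uses
\begin{equation}\label{eq:rtilde}
 \tilde r_{n,m}=n^{-\nu/(\nu+1)}+
 \begin{cases}
 (nm)^{-\nu/\kappa}, & s<1/2,\\
 \{\log(nm)/(nm)\}^{1/2}, & s=1/2,\\
 (nm)^{-1/2}, & s>1/2.
 \end{cases}
\end{equation}

\begin{table}[t]
\centering\small
\caption{Minimax prediction rates. Entries marked $\dagger$ are due to
\citet{CL26}. For the entry marked $\ddagger$, see also \citet{YY26a,YY26b}.}
\label{tab}
\medskip
\begin{tabular}{llll}
\hline
Covariance class & Independent & Equally spaced grid & Best common grid\\
\hline
Known eigenbasis, $\cL_\alpha$ & $r_{n,m}$ $\dagger$ &
 $r_{n,m}+m^{-\nu}+m^{-4\alpha}$ $\dagger$ & $r_{n,m}+m^{-\nu}+m^{-8\alpha}$\\
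Unknown eigenbasis, $\cC_\alpha$ & $r_{n,m}$ $\ddagger$ &
 $r_{n,m}+m^{-2\alpha}$ & $r_{n,m}+m^{-2\alpha}$\\
No alignment, $\cU_\alpha$ & $\tilde r_{n,m}$ &
 $\tilde r_{n,m}+m^{-2\alpha}$ & $\tilde r_{n,m}+m^{-2\alpha}$\\
\hline
\end{tabular}
\end{table}

Our main result concerns an arbitrary common grid $T$. We keep the two-sided bound
that \citet{CL26} place on $\Sigma$ and drop diagonality. The minimax risk is then
of order
\begin{equation}\label{eq:main}
 \min_{d\ge1}\Big\{d^{-\nu}+\frac dn+\frac{d^{2\alpha-1}}n\sum_{k=1}^d\frac1{N_k(d)}\Big\}
 +\sup_{\nm b_{H^s}\le1}\int_0^1\dist(t,T)^{2\alpha}b(t)^2\,dt ,
\end{equation}
where $N_k(d)$ counts the grid points in the $k$th of $d$ equal cells. The first
term is the risk when $\Sigma$ is known, and the second is the price of not knowing
it. No condition is placed on $T$. The second term is always at least of order
$m^{-2\alpha}$. Hence, for $s>0$, the grid terms of \citet{CL26} cannot be attained
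without knowledge of the eigenbasis.

Two further phenomena appear in the table. First, if the lower bound on $\Sigma$ is
dropped as well, the rate is unchanged for $s<1/2$, while the sampling term slows
down for $s\ge1/2$. Second, when the eigenbasis is known, the term $m^{-4\alpha}$
is caused by equal spacing. A grid of $m$ points can produce order $m^2$ distinct
lags, and a suitable grid uses them to reach $m^{-8\alpha}$. We derive this from a
variational formula that holds for every deterministic design.

The proof of \eqref{eq:main} uses the grid at two resolutions. Averages over equal
cells serve as instruments, and interpolation on a partition fitted to the grid
serves as a proxy for the curve. The lower bound for the second term comes from a
rank-one change of the curves that is invisible on the grid. No eigenfunction is
estimated, and no spectral gap is needed.

\subsection{Related work}

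The closest work is \citet{CL26}. From it we take the model, the splitting of each
curve's measurements into two halves, bumps hidden between grid points, and the use
of two coordinates to keep $\Var Y$ fixed in a lower bound. The distinction between
common and independent design was studied for the mean function by \citet{CY11}.
For random sampling points, \citet{ZYZ23} gave sufficient conditions for the dense
rate. \citet{YY26a} proved minimax optimality of a ridge estimator built from
off-diagonal products, and \citet{YY26b} did so for a principal component
estimator. The exponents in our Theorem~\ref{thm:adapt} are therefore not new; its
contribution is adaptation over the whole class $\cC_\alpha$. \citet{Sph26} treats
stationary curves on an equally spaced grid and proves optimality when $m$ is large.

Two-sided operator bounds are known as link conditions. They were used for fully
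observed FLR by \citet{CJ10} and \citet{CJ12}. For inverse problems with a noisy
operator see \citet{HR08}. \citet{KS24} showed that norms of $\dist(\cdot,T)$
govern noiseless approximation and integration in Sobolev spaces, and the second
term of \eqref{eq:main} is a weighted analogue. Sampling inequalities like
Lemma~\ref{lem:interp} are standard \citep{NWW05}. The two functionals of
Section~\ref{sec:general} adapt the theory of linear recovery on ellipsoids
\citep{JN18,PWX24} and the modulus of continuity of \citet{Don94}. Co-prime and
sparse-ruler sampling of covariances come from signal processing \citep{VP11,RLL15}.
Our selection rule is a variant of the method of \citet{Lep90}.

\subsection{Organization of the paper}

Section~\ref{sec:setup} defines the parameter classes.
Sections~\ref{sec:indep}, \ref{sec:common} and~\ref{sec:general} treat independent,
common and general designs. Section~\ref{sec:disc} states what remains open. The
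proofs are in the appendices.

We identify $[0,1)$ with the circle. Let $e_0=1$, $e_r=\sqrt2\cos(2\pi r\,\cdot)$ and
$e_{-r}=\sqrt2\sin(2\pi r\,\cdot)$ for $r\ge1$. Write $\jb r=1+|r|$ and
$f_r=\ip f{e_r}$. For real $u$, the space $H^u$ has norm
$\nm f_u^2=\sum_r\jb r^{2u}f_r^2$, and the $L^2$ pairing extends to
$H^u\times H^{-u}$. Let $E_d$ be the span of $\{e_r:\jb r\le d\}$ and $P_d$ the
projection onto it. For vectors and matrices, $|\cdot|$ is the Euclidean or
Frobenius norm. Constants in $\lesssim$ and $\asymp$ depend on
$\alpha,s,R_0,c_\lambda,C_\lambda$ and the noise levels. They do not depend on $n$,
$m$ or the design, except through a stated regularity constant. All results hold
for all $n\ge1$, $m\ge2$, $\alpha>1/2$ and $s\ge0$.

\section{Problem Formulation}\label{sec:setup}

In \eqref{eq:model}, the $X_i$ are independent copies of a centered continuous
Gaussian process $X$ with covariance operator $\Sigma$. The errors are
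$N(0,\sigma_\varepsilon^2)$ and $N(0,\sigma_\delta^2)$, with fixed positive
variances. Curves, errors and design are mutually independent. The slope lies in
$\Theta_s=\{\beta:\nm\beta_s\le R_0\}$. The prediction loss is
$\nm{\hat\beta-\beta}_\Sigma^2$, where
$\nm v_\Sigma^2=\ip v{\Sigma v}=\Var\ip Xv$.

Let $\Lambda e_r=\jb r^{-2\alpha}e_r$ and fix $0<c_\lambda<C_\lambda$. We use three
nested classes:
\[
 \cU_\alpha=\{0\preceq\Sigma\preceq C_\lambda\Lambda\},\qquad
 \cC_\alpha=\{c_\lambda\Lambda\preceq\Sigma\preceq C_\lambda\Lambda\},\qquad
 \cL_\alpha=\{\Sigma\in\cC_\alpha:\Sigma\text{ is diagonal in }(e_r)\}.
\]
The class $\cL_\alpha$ is that of \citet{CL26}. Membership in $\cC_\alpha$ says only
that $\Var\ip Xv\asymp\nm v_{-\alpha}^2$. Up to the constants, this property
survives multiplication of $X$ by a smooth positive function, whereas diagonality
does not. The class $\cU_\alpha$ allows arbitrarily small eigenvalues in arbitrary
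directions.

Let $\bar c=(c_\lambda+C_\lambda)/2$ and $\Sigma_0=\bar c\Lambda$. For
$0\le\rho\le(C_\lambda-c_\lambda)/2$ put
\[
 \cC_\alpha(\rho)=\{\Sigma:-\rho\Lambda\preceq\Sigma-\Sigma_0\preceq\rho\Lambda\}.
\]
This family runs from the known covariance $\{\Sigma_0\}$ to $\cC_\alpha$, and our
constants do not depend on $\rho$. For a class $\mathcal S$ and the design under
discussion, the minimax risk is
\[
 \Rs(\mathcal S)=\inf_{\hat\beta}\sup_{\Sigma\in\mathcal S}\sup_{\beta\in\Theta_s}
 \E\nm{\hat\beta-\beta}_\Sigma^2 .
\]
For a grid $T=(t_1,\dots,t_m)$, let $S_Tf=(f(t_1),\dots,f(t_m))$. The adjoint
$S_T^*:\R^m\to H^{-\alpha}$ maps $w$ to the measure with mass $w_j$ at $t_j$.

\section{Independent Design}\label{sec:indep}

\begin{assumption}[Independent design]\label{as:ind}
The points $t_{ij}$ are independent and uniform on $[0,1)$.
\end{assumption}

Split $\{1,\dots,m\}$ into sets $\mathcal J_1,\mathcal J_2$ of size at least $m/3$.
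Both estimators of this section use the scores
\begin{equation}\label{eq:score}
 U_i^{(a)}(v)=\frac1{|\mathcal J_a|}\sum_{j\in\mathcal J_a}Z_{ij}v(t_{ij}),\qquad a=1,2 .
\end{equation}

\subsection{Oracle Estimator}

The first estimator knows $(\alpha,s,R_0)$ and nothing else about $\Sigma$. Let
$G_d=\sum_{k=1}^dk^{-2s}$, and let $d_1$ be the largest integer $d\ge1$ with
$\{G_d/(nm)\}^{1/2}\le d^{-\nu}$. At $d=d_1$, both sides of this inequality have the
order of the second term in \eqref{eq:rtilde}. With
$d=\lfloor n^{1/(\nu+1)}\rfloor\wedge d_1$, define
\begin{equation}\label{eq:erm}
 \check\beta\in\operatorname*{argmin}_{b\in\Theta_s\cap E_d}
 \sum_{i=1}^n\{Y_i-U_i^{(1)}(b)\}\{Y_i-U_i^{(2)}(b)\}.
\end{equation}

\begin{theorem}[Upper bound without alignment]\label{thm:erm}
Under Assumption~\ref{as:ind},
$\E\nm{\check\beta-\beta}_\Sigma^2\lesssim\tilde r_{n,m}$ uniformly over
$\Sigma\in\cU_\alpha$ and $\beta\in\Theta_s$.
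\end{theorem}

\subsection{Lower Bound}

\begin{theorem}[Lower bounds for any design]\label{thm:low}
For every deterministic or random design with $m$ points per curve,
$\Rs(\{\Sigma_0\})\gtrsim r_{n,m}$ and $\Rs(\cU_\alpha)\gtrsim\tilde r_{n,m}$.
\end{theorem}

\citet{CL26} proved the first bound for their two designs. The second comes from
directions whose variance is large enough to affect prediction, but too small for
their covariance with $Y$ to be detected.

\subsection{Adaptive Estimator}\label{sec:adapt}

Fix a range $\alpha\in[\underline\alpha,\bar\alpha]$, $s\in[0,\bar s]$ with
$\underline\alpha>1/2$, and a radius $R\ge R_0$. Put $\bar n=n$; this choice will
change in Section~\ref{sec:common}.

We first estimate $\alpha$ from one frequency. Let $k_0=\lceil\bar n^{c_1}\rceil$,
where $1/c_1=4\bar\alpha(2\bar\alpha+2\bar s+1)$. Let
$\hat\alpha\in[\underline\alpha,\bar\alpha]$ make $k_0^{-2\hat\alpha}$ closest to
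$\hat\lambda=n^{-1}\sum_iU_i^{(1)}(e_{k_0})U_i^{(2)}(e_{k_0})$. Define
\begin{gather*}
 \hat\mu(v,b)=\frac1n\sum_{i=1}^nU_i^{(1)}(v)\{Y_i-U_i^{(2)}(b)\},\qquad
 \hat\tau_d=\frac dn+\frac{d^{2\hat\alpha+1}}{nm}+\bar n^{-2\hat\alpha},\\
 \cD=\big\{d\in\{1,\dots,\bar n\}:\ d^2(1+d/m)\le2n^{3/(2\underline\alpha+2)}\big\}.
\end{gather*}
Let $\hat k$ be the smallest $k\in\cD$ for which some $b\in E_k$ with
$\nm b_0\le R$ satisfies
\begin{equation}\label{eq:feas}
 \sum_{\jb r\le d}\jb r^{2\hat\alpha}\hat\mu(e_r,b)^2\le C_V\hat\tau_d
 \qquad\text{for all }d\in\cD,\ d\ge k .
\end{equation}
Let $\hat\beta$ be the solution of least norm for $k=\hat k$, and let $\hat\beta=0$ if
no $k$ is feasible. For each $k$ this is a convex problem. The constant $C_V$ is
large and depends only on the range, on $R$ and on the fixed model constants.

\begin{theorem}[Adaptive upper bound under independent design]\label{thm:adapt}
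Under Assumption~\ref{as:ind}, $\E\nm{\hat\beta-\beta}_\Sigma^2\lesssim r_{n,m}$
uniformly over $(\alpha,s)$ in the range, $\Sigma\in\cC_\alpha$ and $\beta\in\Theta_s$.
\end{theorem}

\subsection{Discussion}

\begin{corollary}[Minimax rates under independent design]
Under Assumption~\ref{as:ind}, $\Rs(\cC_\alpha)\asymp r_{n,m}$ and
$\Rs(\cU_\alpha)\asymp\tilde r_{n,m}$.
\end{corollary}

So diagonality can be dropped from the independent-design theorem of \citet{CL26},
adaptation included. The lower bound on $\Sigma$ can be dropped exactly when
$s<1/2$. For $s>1/2$, dropping it moves the threshold for the dense rate from
$m\asymp n^{2\alpha/(\nu+1)}$ to $m\asymp n^{(\nu-1)/(\nu+1)}$.

\section{Common Design}\label{sec:common}

\begin{assumption}[Common design]\label{as:com}
All curves are observed on one deterministic grid $T=(t_1,\dots,t_m)$. The points
are arbitrary and may repeat.
\end{assumption}

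Write $S=S_T$, and let $h_1,\dots,h_m$ be the gaps between consecutive points on the
circle. We call $T$ \emph{regular} if $\max_jh_j\le C_T/m$ for a fixed $C_T$. Let
$N_k(d)$ be the number of points in the cell $[(k-1)/d,k/d)$. With $1/0=\infty$, put
\begin{gather*}
 \vv_d=\frac dn+\frac{d^{2\alpha-1}}n\sum_{k=1}^d\frac1{N_k(d)},\qquad
 \varphi(T)=\min_{d\ge1}(d^{-\nu}+\vv_d),\\
 \Gamma(T)=\sup_{\nm b_s\le1}\int_0^1\dist(t,T)^{2\alpha}b(t)^2\,dt .
\end{gather*}

\subsection{Oracle Estimator}\label{sec:comest}

The estimator knows $\alpha,s,R_0,\sigma_\delta$ and $\Sigma_0$. Fix integers
$p>\alpha$ and $q$ with $2^q\ge2p$. Call a dyadic interval \emph{full} if each of its
$2^q$ equal half-open parts contains a grid point. If $[0,1)$ is not full, put
$\tilde\beta=0$. Otherwise start from $[0,1)$ and bisect an interval whenever both
halves are full. This ends with a partition $\cP$ into full intervals.

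In each $I\in\cP$, select one grid point from each of the parts numbered
$1,3,\dots,2p-1$. For $z\in\R^m$, let $\Pi z\in L^2$ equal, on each $I$, the
polynomial of degree less than $p$ that interpolates $z$ at the selected points.
Put $Q=S^*\Pi^*$, so that $\ip{Qb}f=\ip b{\Pi Sf}$.

Next let $d$ attain the minimum in $\varphi(T)$, and let $A:\R^m\to\R^d$ average the
entries within each cell. On $\R^d$ use the Hilbert norm
\begin{equation}\label{eq:star}
 |y|_*^2=\min_{f\in H^\alpha}\big\{\nm f_\alpha^2+d^{2\alpha-1}|y-ASf|^2\big\}
 =y^\top(AS\Lambda S^*A^\top+d^{1-2\alpha}\Id)^{-1}y .
\end{equation}
Let $\tilde\beta$ be the minimizer of least norm, over $b\in\Theta_s$, of
$|\hat F(b)|_*$, where
\[
 \hat F(b)=A\Big\{\frac1n\sum_{i=1}^nZ_i\big(Y_i-\ip{\Pi Z_i}b\big)
 +\sigma_\delta^2\Pi^*b-S\Sigma_0(b-Qb)\Big\}.
\]

\begin{theorem}[Upper bound on an arbitrary grid]\label{thm:comup}
Under Assumption~\ref{as:com},
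$\E\nm{\tilde\beta-\beta}_\Sigma^2\lesssim\varphi(T)+\rho^2\Gamma(T)$ uniformly over
$\Sigma\in\cC_\alpha(\rho)$ and $\beta\in\Theta_s$.
\end{theorem}

\subsection{Lower Bound}

\begin{theorem}[Lower bound on an arbitrary grid]\label{thm:comlow}
Under Assumption~\ref{as:com},
$\Rs(\cC_\alpha(\rho))\gtrsim\varphi(T)+\rho^2\Gamma(T)$.
\end{theorem}

The second term has a simple source. If $f$ vanishes on $T$, then $X$ and
$X+\ip X{e_0}f$ give the same measurements. The change in the response can be
absorbed into the slope, so no number of curves separates the two models.

\subsection{Adaptive Estimator}\label{sec:comadapt}

On a regular grid the estimators of Section~\ref{sec:indep} apply with different
scores. Take an integer $p>\bar\alpha$ and $M=\lfloor m/(4pC_T)\rfloor$. If $M=0$, use
the zero estimator. Otherwise cut $[0,1)$ into $M$ equal intervals and each interval
into $2p$ equal parts. Every part contains a grid point; select one. Let $\Pi_1$ and
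$\Pi_2$ be the piecewise polynomial interpolants of degree less than $p$ through the
points in the odd and in the even parts. Replace \eqref{eq:score} by
$U_i^{(a)}(v)=\ip{\Pi_aZ_i}v$, and put $\bar n=n\wedge m$.

\begin{theorem}[Upper bounds on a regular grid]\label{thm:reg}
On a regular grid, the following bounds hold uniformly over $\beta\in\Theta_s$.

(a) The adaptive estimator $\hat\beta$ has risk $\lesssim r_{n,m}+m^{-2\alpha}$,
uniformly over $(\alpha,s)$ in the range and $\Sigma\in\cC_\alpha$.

(b) The estimator $\check\beta$ has risk $\lesssim\tilde r_{n,m}+m^{-2\alpha}$,
uniformly over $\Sigma\in\cU_\alpha$.
\end{theorem}

\subsection{Discussion}

The functionals are easy to evaluate. For every grid, $\sum_k1/N_k(d)\ge d^2/m$, and
$\vv_d=\infty$ for $d>m$. Taking $b=1$ in $\Gamma$ and using Jensen's inequality for
the gaps, we get
\begin{equation}\label{eq:eval}
 \varphi(T)\gtrsim r_{n,m}+m^{-\nu},\qquad
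 \Gamma(T)\gtrsim\sum_jh_j^{2\alpha+1}\ge m^{-2\alpha}.
\end{equation}
On a regular grid, $N_k(d)\gtrsim m/d$ for $d\le m/(2C_T)$ and $\dist(t,T)\le C_T/m$,
so both bounds are attained. For any grid,
$\Gamma(T)\asymp\sum_jh_j^{2\alpha+1}$ when $s>1/2$, because then
$\sup|b|\lesssim\nm b_s$. When $s=0$, $\Gamma(T)\asymp\max_jh_j^{2\alpha}$.

\begin{corollary}[Minimax rates under common design]\label{cor:com}
For every grid,
\[
 \Rs(\cC_\alpha(\rho))\asymp\varphi(T)+\rho^2\Gamma(T),\qquad
 \Rs(\cC_\alpha)\asymp\varphi(T)+\Gamma(T).
\]
For a regular grid, $\Rs(\cC_\alpha)\asymp r_{n,m}+m^{-2\alpha}$ and
$\Rs(\cU_\alpha)\asymp\tilde r_{n,m}+m^{-2\alpha}$. No grid of $m$ points gives a
smaller order for either class.
\end{corollary}

\paragraph{Phase transitions.}
Consider $\cC_\alpha$ on a regular grid. If $s<2\alpha^2-\alpha$, the leading term is
$m^{-2\alpha}$ up to $m\asymp n^{\nu/(2\alpha\kappa-\nu)}$. It is then
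$(nm)^{-\nu/\kappa}$ up to $m\asymp n^{2\alpha/(\nu+1)}$, and $n^{-\nu/(\nu+1)}$
afterwards. If $s\ge2\alpha^2-\alpha$, the middle regime disappears, and the dense
rate starts at $m\asymp n^{\nu/[2\alpha(\nu+1)]}$.

\paragraph{A grid with a hole.}
Let $T$ be equally spaced on an arc of length $1-h$, where $1/m\le h\le1/2$, and let
$s>1/2$. The rate is $r_{n,m}+h^\nu$ when the covariance is known, and
$r_{n,m}+m^{-2\alpha}+h^{2\alpha+1}$ over $\cC_\alpha$. In the second case, extra
smoothness of the slope does not help to bridge the hole.

\section{General Design}\label{sec:general}

We now return to the class $\cL_\alpha$ and let the design be arbitrary.

\begin{assumption}[General design]\label{as:gen}
Curve $i$ is observed on a deterministic finite grid $T_i$. The grids may differ in
both position and size.
\end{assumption}

Put $S_i=S_{T_i}$ and $V_i=S_i\Lambda S_i^*+\Id$. The information that the design
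carries about a cross-covariance $g$ and about a covariance perturbation $\Delta$ is
measured by
\begin{equation}\label{eq:info}
 \cI_1(g)=\sum_{i=1}^n|V_i^{-1/2}S_ig|^2,\qquad
 \cI_2(\Delta)=\sum_{i=1}^n|V_i^{-1/2}S_i\Delta S_i^*V_i^{-1/2}|^2 .
\end{equation}
Let $\mathcal B$ be the set of diagonal operators $\Delta$ whose eigenvalues satisfy
$|\Delta_\ell|\le\jb\ell^{-2\alpha}$. Define
\begin{align*}
 \Phi&=\sup\Big\{\sum_k\nm{g_k}_\alpha^2:\ \sum_k\nm{g_k}_{s+2\alpha}^2\le1,\quad
 \cI_1\Big(\sum_kx_kg_k\Big)\le|x|^2\ \text{for all }x\Big\},\\
 \Psi&=\sup_{r}\jb r^{2\alpha-2s}\omega_r^2,\qquad
 \omega_r=\sup\{\Delta_r:\Delta\in\mathcal B,\ \cI_2(\Delta)\le1\}.
\end{align*}
The first supremum is over finite families $(g_k)$.

\subsection{Oracle Estimator}

The estimator divides a linear estimate of the coefficients of $g=\Sigma\beta$ by
quadratic estimates of the eigenvalues. Its weights are constructed in
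Appendix~\ref{app:gen}. They depend on the design and on $(\alpha,s)$. The estimator
also uses $\sigma_\delta,c_\lambda,C_\lambda$, but not $\sigma_\varepsilon$.

\begin{theorem}[Upper bound under general design]\label{thm:genup}
Under Assumption~\ref{as:gen}, $\Rs(\{\Sigma\})\lesssim\Phi$ for each
$\Sigma\in\cL_\alpha$, and $\Rs(\cL_\alpha)\lesssim\Phi+\Psi$. The bounds are uniform
over bounded $\sigma_\varepsilon$.
\end{theorem}

\subsection{Lower Bound}

\begin{theorem}[Lower bound under general design]\label{thm:genlow}
Let Assumption~\ref{as:gen} hold.

(a) $\Rs(\{\Sigma\})\gtrsim\Phi$ for each $\Sigma\in\cL_\alpha$.

(b) If the supremum defining $\Rs$ also runs over $\sigma_\varepsilon$ in a fixed
interval $[\underline\sigma,\bar\sigma]$ with $0<\underline\sigma<\bar\sigma$, then
$\Rs(\cL_\alpha)\gtrsim\Phi+\Psi$.
\end{theorem}

Part (b) is the only lower bound in this paper that needs $\sigma_\varepsilon$ to be unknown.

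\subsection{Discussion}

The two theorems determine the minimax order for every deterministic design. On a
common grid, Corollary~\ref{cor:com} with $\rho=0$ shows that
$\Phi\asymp\varphi(T)$. The term $\Psi$ depends on the arithmetic of the grid, and it
can be made much smaller than it is under equal spacing.

Write $(1+\sqrt2)^k=m_2+m_1\sqrt2$ with integers $m_1,m_2$, and take the largest
$k\ge1$ with $m_1+m_2\le m$. Let $T^\circ$ consist of the two disjoint grids
\[
 T^{(1)}=\{(j-\tfrac12)/m_1:1\le j\le m_1\},\qquad
 T^{(2)}=\{j/m_2:0\le j<m_2\},
\]
together with any $m-m_1-m_2$ further points.

\begin{theorem}[Optimal common grid]\label{thm:pell}
Every common grid of $m$ points has
$\Rs(\cL_\alpha)\gtrsim r_{n,m}+m^{-\nu}+m^{-8\alpha}$. On the grid $T^\circ$,
\[
 \Rs(\cL_\alpha)\asymp r_{n,m}+m^{-\nu}+m^{-8\alpha}.
\]
\end{theorem}

This theorem concerns exactly the parameter class of \citet{CL26}. It improves the
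order of their grid error whenever $s>\alpha$. On $T^\circ$, unknown eigenvalues cost
nothing for $s\le3\alpha$; under equal spacing this holds only for $s\le\alpha$. The
grid $T^\circ$ is regular and does not depend on $(\alpha,s)$, so it is optimal for
all three classes at once.

\section{Discussion and Future Directions}\label{sec:disc}

On the best common grid, the error that more curves cannot remove is
$m^{-\nu}+m^{-8\alpha}$ with a known eigenbasis and $m^{-2\alpha}$ without one.
Independent sampling has no such error. The advantage of varying the sampling times
between subjects is therefore largest when the eigenfunctions are unknown.

Several cases are not settled here. We have no sharp formula for a general
subject-specific design over $\cC_\alpha$, or for an irregular grid over $\cU_\alpha$.
Adaptation is proved only over $\cC_\alpha$, for independent design and regular grids.
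With $\sigma_\varepsilon$ known, $\Var Y$ gives one more equation for the eigenvalues,
and we do not claim that $\Psi$ remains sharp for every design. Classes between
$\cL_\alpha$ and $\cC_\alpha$, with eigenfunctions smoother than the curves, may have
intermediate rates. Finally, we have kept the Gaussian and periodic setting.

\appendix

\section{Additional Notation and Preliminaries}\label{app:pre}

If $-\rho\Lambda\preceq\Delta\preceq\rho\Lambda$, then
$\nm{\Delta v}_\alpha\le\rho\nm v_{-\alpha}$. For $\Sigma\in\cU_\alpha$, the variable
$\ip Xv$ is thus defined for all $v\in H^{-\alpha}$, and $\sup_t\E X(t)^2$,
$\E\nm X_0^2$ and $\E Y^2$ are bounded. Given the design,
\[
 \E Y_iZ_i=S_i\Sigma\beta,\qquad \E Z_iZ_i^\top=S_i\Sigma S_i^*+\sigma_\delta^2\Id .
\]
A centered Gaussian element $W$ of a Hilbert space has
$\E\nm W^4\le3(\E\nm W^2)^2$. For $\beta\in\Theta_s$ we have
$\nm{\beta-P_d\beta}_{-\alpha}^2\le R_0^2d^{-\nu}$. For $\Sigma\in\cL_\alpha$ we have
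$\nm{\Sigma b}_{s+2\alpha}\asymp\nm b_s$ and $\nm{\Sigma b}_\alpha\asymp\nm b_\Sigma$.

Let $\cI_1^\Sigma,\cI_2^\Sigma$ be defined as in \eqref{eq:info}, with
$V_i^\Sigma=S_i\Sigma S_i^*+\Id$ in place of $V_i$. They are comparable to
$\cI_1,\cI_2$ when $\Sigma\in\cC_\alpha$. Since
$(w^\top S_i\Sigma b)^2\le w^\top V_i^\Sigma w\,\nm b_\Sigma^2$ and $V_i^\Sigma\succeq\Id$,
\begin{equation}\label{eq:Ibound}
 \cI_1^\Sigma(\Sigma b)\le\min\Big\{n\nm b_\Sigma^2,\ \sum_i|S_i\Sigma b|^2\Big\}.
\end{equation}

\begin{lemma}[Divergence]\label{lem:kl}
Consider two parameter points $(\Sigma,\beta,\sigma_\varepsilon)$ and
$(\Sigma',\beta',\sigma_\varepsilon')$ with the same bounded value of $\Var Y$ and with
noise levels bounded below. Suppose that $\Sigma=\Sigma'\in\cU_\alpha$ or
$\Sigma,\Sigma'\in\cC_\alpha$. Given the design, their Kullback--Leibler divergence is
$\lesssim\cI_1^\Sigma(\Sigma\beta-\Sigma'\beta')+\cI_2^\Sigma(\Sigma-\Sigma')$.
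\end{lemma}

\begin{proof}
Under either point, $W=aY_i+w^\top Z_i$ satisfies $\Var W\gtrsim a^2$ and
$\Var(w^\top Z_i)\le2\Var W+2a^2\Var Y_i$. Also
$\Var W\le2a^2\Var Y_i+2\Var(w^\top Z_i)$. Hence both covariance matrices $K,K'$ of
$(Y_i,Z_i)$ are comparable to $D=\mathrm{diag}(1,V_i^\Sigma)$. The divergence for
subject $i$ is $\frac12\sum(x-1-\log x)$, summed over the eigenvalues $x\asymp1$ of
$K'^{-1}K$. It is therefore $\lesssim|D^{-1/2}(K-K')D^{-1/2}|^2$. The blocks of $K-K'$
are $0$, $S_i(\Sigma\beta-\Sigma'\beta')$ and $S_i(\Sigma-\Sigma')S_i^*$. Sum over $i$.
\end{proof}

By Le Cam's two-point bound, two admissible points with covariances in $\cC_\alpha$
and divergence at most $1/2$ force a risk $\gtrsim\nm{\beta-\beta'}_{-\alpha}^2$. We
also need a hypercube bound.

\begin{lemma}[Hypercube bound]\label{lem:cube}
Fix $\Sigma\in\cU_\alpha$ and finitely many $b_k$ with $\sum_k\nm{b_k}_s^2\lesssim1$.
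Suppose that one of the following holds for every realization of the design:

(i) the $b_k$ are orthogonal for $\ip\cdot{\Sigma\,\cdot}$, and
$\max_k\cI_1^\Sigma(\Sigma b_k)\lesssim1$;

(ii) $\cI_1^\Sigma(\Sigma\sum_kx_kb_k)\lesssim|x|^2$ for all $x$.

\noindent Then $\Rs(\{\Sigma\})\gtrsim\sum_k\nm{b_k}_\Sigma^2$.
\end{lemma}

\begin{proof}
An orthogonal recombination of the $b_k$ preserves (ii) and both sums of squares. It
can diagonalize their Gram matrix, so (ii) reduces to (i).

For signs $\xi_k$ put $\beta_\xi=\epsilon\sum_k\xi_kb_k$. All vertices have the same
value $L=\nm{\beta_\xi}_\Sigma^2=\epsilon^2\sum_k\nm{b_k}_\Sigma^2\lesssim1$, and hence
the same $\Var Y$. Take a small constant $\epsilon$. By Lemma~\ref{lem:kl} and
Pinsker's inequality, neighboring vertices are within total variation $1/2$. The
average of $\nm{\beta_\xi}_s^2$ is $\epsilon^2\sum_k\nm{b_k}_s^2$, so at most $1/8$ of
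the vertices lie outside $\Theta_s$.

Given $\hat\beta$, let $\beta_{\hat\xi}$ be a nearest vertex in $\nm\cdot_\Sigma$. On
average over $\xi$, each sign is wrong with probability at least $1/4$. The average of
$\E\nm{\beta_{\hat\xi}-\beta_\xi}_\Sigma^2$ is therefore at least $L$. This loss never
exceeds $4L$, so vertices outside $\Theta_s$ contribute at most $L/2$. Finally,
$\nm{\beta_{\hat\xi}-\beta_\xi}_\Sigma\le2\nm{\hat\beta-\beta_\xi}_\Sigma$, so some
vertex in $\Theta_s$ has risk at least $L/8$.
\end{proof}

\section{Lower Bound Under Independent Design}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $\Sigma=\Sigma_0$, $d=\lceil n^{1/(\nu+1)}\wedge(nm)^{1/\kappa}\rceil$ and
$b_k=d^{-s-1/2}e_k$ for $d<k\le2d$. By \eqref{eq:Ibound},
$\cI_1^\Sigma(\Sigma b_k)\lesssim nd^{-\nu-1}\wedge nmd^{-\kappa}\le1$.
Lemma~\ref{lem:cube}(i) gives the bound $d^{-\nu}\asymp r_{n,m}$.

For $\cU_\alpha$, take $d=d_1$ and $c=C_\lambda4^{-\alpha}$. Let $\Sigma$ be diagonal
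with $\lambda_k=c\{G_d/(nm)\}^{1/2}k^{2s}$ for $1\le k\le d$, and all other eigenvalues
zero. Then $\lambda_k\le cd^{-\nu}k^{2s}\le C_\lambda(2k)^{-2\alpha}$, so
$\Sigma\in\cU_\alpha$. Put $b_k=G_d^{-1/2}k^{-2s}e_k$. Then
$\sum_k\nm{b_k}_s^2\le4^s$ and $\Sigma b_k=c(nm)^{-1/2}e_k$, so
$\cI_1^\Sigma(\Sigma b_k)\le2c^2$. Lemma~\ref{lem:cube}(i) gives the bound
$\sum_k\nm{b_k}_\Sigma^2=c\{G_d/(nm)\}^{1/2}$. Combined with the first part, this is
$\tilde r_{n,m}$.
\end{proof}

\section{Upper Bounds Under Independent Design and on Regular Grids}

We prove Theorems~\ref{thm:erm}, \ref{thm:adapt} and~\ref{thm:reg} together. Let
$\eta=0$ under independent design and $\eta=m^{-\alpha}$ on a regular grid. If $M=0$ in
Section~\ref{sec:comadapt}, then $m$ is bounded and there is nothing to prove. We omit
the subject index and put $\zeta^{(a)}(v)=U^{(a)}(v)-\ip Xv$.

\subsection{Properties of the scores}

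\begin{lemma}\label{lem:score}
Let $\Sigma\in\cU_\alpha$. Given $(X,\varepsilon)$, the two scores are independent, and:

(i) $\E[U^{(a)}(v)\mid X,\varepsilon]=\ip X{Q_av}$, where $Q_a$ is linear and
$\nm{Q_av-v}_{-\alpha}\lesssim\eta\nm v_0$;

(ii) $\E[\zeta^{(a)}(v)^2\mid X,\varepsilon]$ has $L^2(\mathbb P)$ norm
$\lesssim\nm v_0^2/m$;

(iii) $\nm{\zeta^{(a)}(e_r)}_{L^k(\mathbb P)}\le C_km^{-1/2}$ for all $k\ge2$ and all $r$.
\end{lemma}

\begin{proof}
The two scores use disjoint measurements. Under independent design take $Q_av=v$.
Then $\zeta^{(a)}(v)$ is an average of at least $m/3$ conditionally independent
centered variables. Its conditional variance is at most
$3m^{-1}\int(X^2+\sigma_\delta^2)v^2$, and Minkowski's inequality gives (ii). The
Marcinkiewicz--Zygmund inequality, applied conditionally, gives (iii).

On a regular grid take $Q_a=S^*\Pi_a^*$. Lemma~\ref{lem:interp} gives
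$|\ip{Q_av-v}f|=|\ip v{\Pi_aSf-f}|\lesssim m^{-\alpha}\nm v_0\nm f_\alpha$, which is (i).
It also gives $|\Pi_a^*v|^2\lesssim\nm v_0^2/m$. Hence
$\zeta^{(a)}(v)=\ip X{Q_av-v}+\delta^\top\Pi_a^*v$ is centered Gaussian with variance
$\lesssim\nm v_0^2/m$. This implies (ii) and (iii).
\end{proof}

Conditional independence, (ii) and the Cauchy--Schwarz inequality yield, for $\nm b_0\le1$,
\begin{equation}\label{eq:var}
 \E\big[U^{(1)}(v)^2\{Y^2+U^{(2)}(b)^2\}\big]\lesssim\nm v_{-\alpha}^2+\frac{\nm v_0^2}m,
 \qquad
 \E\big[\zeta^{(1)}(v)^2\zeta^{(2)}(b)^2\big]\lesssim\frac{\nm v_0^2}{m^2}.
\end{equation}
We will also use the implication
\begin{equation}\label{eq:range}
 d^{1+2\alpha}\le n\ \text{ and }\ d^{1+4\alpha}\le nm
 \quad\Longrightarrow\quad d^2(1+d/m)\le2n^{3/(2\alpha+2)} .
\end{equation}
Indeed, $x=d^2(1+d/m)$ satisfies $x\le2d^3$ and $d^{2\alpha-1}x\le2n$, so
$(x/2)^{(2\alpha+2)/3}\le n$. The exponent $3/(2\alpha+2)$ is less than one.

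\subsection{Proof of Theorems~\ref{thm:erm} and~\ref{thm:reg}(b)}

Let $\ell(b)$ be the summand in \eqref{eq:erm}, and let $\mathsf C_n$ denote the sample
average minus the expectation. By Lemma~\ref{lem:score}(i),
$\E\ell(b)=\sigma_\varepsilon^2+\ip{\beta-Q_1b}{\Sigma(\beta-Q_2b)}$. For $b\in\Theta_s$,
this gives
\[
 \tfrac12\nm{b-\beta}_\Sigma^2-C\eta^2\le\E\ell(b)-\sigma_\varepsilon^2
 \le2\nm{b-\beta}_\Sigma^2+C\eta^2 .
\]
Put $b_*=P_d\beta$. Since $\check\beta$ minimizes the sample average of $\ell$,
\begin{equation}\label{eq:basic}
 \nm{\check\beta-\beta}_\Sigma^2\lesssim d^{-\nu}+\eta^2
 +\big|\mathsf C_n[\ell(b_*)-\ell(b)]\big|_{b=\check\beta}.
\end{equation}
With $W_b=Y-\ip Xb$, we have
\[
 \ell(b)=W_b^2-W_b\{\zeta^{(1)}(b)+\zeta^{(2)}(b)\}+\zeta^{(1)}(b)\zeta^{(2)}(b).
\]
We bound the three terms uniformly over $b\in\Theta_s\cap E_d$.

\textbf{Step 1: the first term.}
We have $W_{b_*}^2-W_b^2=\ip X{b-b_*}(2Y-\ip X{b+b_*})$. There is a standard Gaussian
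vector $\xi$ of dimension at most $2d$ such that, for $v\in E_d$, $\ip Xv$ is a linear
form in $\xi$ with coefficient norm $\nm v_\Sigma$. Hence
\[
 |\mathsf C_n[W_{b_*}^2-W_b^2]|\lesssim\nm{b-b_*}_\Sigma\,\Xi,\qquad
 \Xi=\nm{\mathsf C_n[\xi\otimes(Y,X)]}_{\HS},\qquad \E\,\Xi^2\lesssim d/n .
\]
Here $(Y,X)$ is viewed as an element of $\R\times L^2$.

\textbf{Step 2: the second term.}
Let $z^{(a)}=(\jb r^{-s}\zeta^{(a)}(e_r))_{\jb r\le d}$. Then
$|\mathsf C_n[W_b\zeta^{(a)}(b)]|\lesssim\nm{\mathsf C_n[z^{(a)}\otimes(Y,X)]}_{\HS}$.
By Lemma~\ref{lem:score}(iii), the right side has second moment $\lesssim G_d/(nm)$.

\textbf{Step 3: the third term.}
Let $B(v,b)=\mathsf C_n[\zeta^{(1)}(v)\zeta^{(2)}(b)]$. If $s>1/2$, then $G_d\asymp1$ and
$|B(b,b)|\lesssim|\mathsf C_n[z^{(1)}\otimes z^{(2)}]|$, which has second moment
$\lesssim1/(nm^2)$.

Let $s\le1/2$. Since $G_d\ge d^{1-2s}$ and $d\le d_1$, we have $d^\kappa\le nm$. So
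\eqref{eq:range} applies. For $0\le j\le\lceil\log_2d\rceil$, let $D_j=2^j\wedge d$, and
let $\Xi_j$ be the norm of $B$ on $E_{D_j}$ with respect to $\nm\cdot_0$. Apply
Lemma~\ref{lem:matrix} to the matrix of $\sqrt m\,\zeta^{(1)}\otimes\zeta^{(2)}$ on
$E_{D_j}$. Its directional second moments are bounded by \eqref{eq:var}. Its operator
norm has $L^k$ norm at most $C_kD_j/\sqrt m$, and $D_j^3/m\le2n^{3/(2\alpha+2)}$.
Therefore $\E\,\Xi_j^2\lesssim D_j/(nm)$.

Put $b^j=(P_{D_j}-P_{D_{j-1}})b$, with $P_{D_{-1}}=0$. Telescoping gives
$B(b,b)=\sum_j\{B(b^j,P_{D_j}b)+B(P_{D_{j-1}}b,b^j)\}$, and so
\[
 |B(b,b)|\le2R_0\sum_j\Xi_j\nm{b^j}_0\lesssim\Big(\sum_j4^{-js}\Xi_j^2\Big)^{1/2}.
\]
The right side has second moment $\lesssim\sum_j4^{-js}D_j/(nm)\lesssim G_d/(nm)$.

\textbf{Step 4: conclusion.}
Insert the three bounds in \eqref{eq:basic}, and absorb the first by Young's
inequality. The risk is $\lesssim d^{-\nu}+\eta^2+d/n+\{G_d/(nm)\}^{1/2}$, which is
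$\lesssim\tilde r_{n,m}+\eta^2$. \qed

\subsection{Proof of Theorems~\ref{thm:adapt} and~\ref{thm:reg}(a)}

All constants here are uniform over the range of $(\alpha,s)$. The loss is always
bounded, so we may assume that $\bar n$ is large. Note that $\eta\le\bar n^{-\alpha}$.

Let $\tau_d$ be $\hat\tau_d$ with $\alpha$ in place of $\hat\alpha$, and let $d_*$ be the
largest integer with $\tau_{d_*}\le d_*^{-\nu}$. By maximality,
\[
 \tau_{d_*}\asymp d_*^{-\nu}\lesssim r_{n,m}+\bar n^{-2\alpha}\lesssim r_{n,m}+\eta^2 .
\]
The inequality $\tau_{d_*}\le d_*^{-2\alpha}$ gives $d_*\le\bar n$ and the hypotheses of
\eqref{eq:range}. Hence $d_*\in\cD$.

\textbf{Step 1: the pilot.}
By Lemma~\ref{lem:score}(i),
$\E\hat\lambda=\nm{e_{k_0}}_\Sigma^2+O(\eta k_0^{-\alpha}+\eta^2)\asymp k_0^{-2\alpha}$.
By \eqref{eq:var}, $\Var\hat\lambda\lesssim1/n$. Chebyshev's inequality gives
$\hat\lambda\asymp k_0^{-2\alpha}$, except with probability
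$\lesssim k_0^{4\alpha}/n\lesssim n^{-\nu/(\nu+1)}$. On this event
$|\hat\alpha-\alpha|\lesssim1/\log\bar n$. So $x^{\hat\alpha}\asymp x^\alpha$ for
$1\le x\le\bar n$, and $\hat\tau_d\asymp\tau_d$ on $\cD$.

\textbf{Step 2: concentration.}
Let $\mu(v,b)=\E\hat\mu(v,b)=\ip{Q_1v}{\Sigma(\beta-Q_2b)}$. For $d\in\cD$, consider
the matrix
\[
 (1+d^{2\alpha}/m)^{-1/2}\,\big(\jb r^\alpha U^{(1)}(e_r)\big)_{\jb r\le d}\otimes
 \big(Y,(U^{(2)}(e_r))_{\jb r\le d}\big).
\]
Its directional second moments are bounded by \eqref{eq:var}. We have
$\nm{U^{(a)}(e_r)}_{L^k}\le C_k(\jb r^{-\alpha}+m^{-1/2})$. By the H\"older and Minkowski
inequalities, the squared $L^k$ norm of its operator norm is at most $C_kd(1+d/m)$.
By the definition of $\cD$, Lemma~\ref{lem:matrix} applies. It gives
\begin{equation}\label{eq:conc}
 |\hat\mu(v,b)-\mu(v,b)|\lesssim\tau_d^{1/2}\nm v_{-\alpha}
 \qquad\text{for all }v,b\in E_d\text{ with }\nm b_0\le R .
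\end{equation}
This holds for all $d\in\cD$ with $d\ge d_*$, except with probability
$\lesssim e^{-d_*}+n^{-2}$. The exceptional events of Steps 1 and 2 contribute
$\lesssim r_{n,m}+\eta^2$ to the risk. We now work outside them.

\textbf{Step 3: feasibility.}
Put $b_*=P_{d_*}\beta$. For $v\in E_d$ with $d\le\bar n$, we have
$\nm{Q_1v}_{-\alpha}\le(1+C\eta d^\alpha)\nm v_{-\alpha}\lesssim\nm v_{-\alpha}$. Also
$\nm{\beta-Q_2b_*}_{-\alpha}\lesssim d_*^{-\nu/2}+\eta\lesssim\tau_{d_*}^{1/2}$. Hence
\begin{equation}\label{eq:bias}
 |\mu(v,b_*)|\lesssim\tau_{d_*}^{1/2}\nm v_{-\alpha}.
\end{equation}
The left side of \eqref{eq:feas} is the supremum of $\hat\mu(v,b)^2$ over $v\in E_d$ with
$\nm v_{-\hat\alpha}\le1$. By \eqref{eq:conc} and \eqref{eq:bias}, $b_*$ is feasible for
$k=d_*$ once $C_V$ is large. Thus $\hat k\le d_*$.

\textbf{Step 4: the error.}
It follows that $h=b_*-\hat\beta\in E_{d_*}$, that $\nm h_0\le2R$, and that $\hat\beta$
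satisfies the constraint \eqref{eq:feas} at $d=d_*$. With $x=\nm h_{-\alpha}$, the bounds
\eqref{eq:conc} and \eqref{eq:bias} give
\[
 c_\lambda x^2-C\eta x-C\eta^2\le\ip{Q_1h}{\Sigma Q_2h}
 =\mu(h,\hat\beta)-\mu(h,b_*)\lesssim\tau_{d_*}^{1/2}x .
\]
So $x^2\lesssim\tau_{d_*}$. Adding $\nm{\beta-b_*}_{-\alpha}^2\lesssim d_*^{-\nu}$ completes
the proof. \qed

\section{Upper and Lower Bounds Under Common Design}

If $[0,1)$ is not full, then $\vv_d=\infty$ for $d\ge2^{q+1}$, so
$\varphi(T)\asymp1\ge\Gamma(T)$. The upper bound is then trivial, and the lower bound
follows from Step 1 of Appendix~\ref{app:comlow}, which does not use fullness. In the
rest of this appendix we assume that $[0,1)$ is full.

\subsection{Geometry of the grid}

\begin{lemma}\label{lem:grid}
(i) $\E\nm{\Pi Z_1}_0^2\lesssim1$, and $\nm{b-Qb}_{-\alpha}^2\lesssim\Gamma(T)\nm b_s^2$
for all $b\in H^s$.

(ii) There are $f,b$ with $Sf=0$, $\nm f_\alpha=1$, $\nm b_s\le1$ and
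$\ip fb^2\gtrsim\Gamma(T)$.
\end{lemma}

\begin{proof}
Each $I\in\cP$ has a half that is not full. So $I$ contains an interval of length
$2^{-q-1}|I|$ that is free of grid points. Let $J(I)$ be the middle third of that
interval. Put $b_I=\ip b{\psi_{J(I)}}$, with the bumps of Lemma~\ref{lem:bump}, and
\[
 \Gamma_1=\sup_{\nm b_s\le1}\sum_{I\in\cP}|I|^{2\alpha+1}b_I^2,\qquad
 \Gamma_2=\sup_{\nm b_s\le1}\sum_{I\in\cP}|I|^{2\alpha}\nm b_{L^2(I)}^2 .
\]
We claim that $\Gamma_1\asymp\Gamma(T)\asymp\Gamma_2$. We have $\dist(t,T)\le|I|$ on $I$,
$\dist(t,T)\gtrsim|I|$ on $J(I)$, and $|I|b_I^2\lesssim\nm b_{L^2(J(I))}^2$. Hence
$\Gamma_1\lesssim\Gamma(T)\le\Gamma_2$. It remains to show that $\Gamma_2\lesssim\Gamma_1$.

If $s>1/2$, then $\Gamma_2\lesssim\sum_I|I|^{2\alpha+1}\le\Gamma_1$, as the choice $b=1$ shows.
Now let $s\le1/2$ and $h=\max_I|I|$. Test $\Gamma_1$ with $b=\psi_J/\nm{\psi_J}_s$, where
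$J=J(I)$ for a largest $I$. By Lemma~\ref{lem:bump}, $b_I^2\gtrsim h^{2s-1}$, so
$\Gamma_1\gtrsim h^\nu$. This settles $s=0$, because $\Gamma_2\le h^{2\alpha}$. For
$0<s\le1/2$, Jensen's inequality gives
\[
 \nm{b-b_I}_{L^2(I)}^2\lesssim|I|^{2s}\int_I\int_I
 \frac{(b(t)-b(u))^2}{|t-u|^{1+2s}}\,dt\,du .
\]
By Parseval's identity, the double integral over $[0,1]^2$ is $\lesssim\nm b_s^2$. Hence
$\Gamma_2\lesssim\Gamma_1+h^\nu\lesssim\Gamma_1$, and the claim follows.

The selected points in $I$ are at least $2^{-q}|I|$ apart, so Lemma~\ref{lem:interp}
applies. It gives $\E\nm{\Pi Z_1}_0^2\lesssim\sum_I|I|=1$ and
\[
 \ip{b-Qb}f^2=\ip b{f-\Pi Sf}^2\lesssim\nm f_\alpha^2\sum_I|I|^{2\alpha}\nm b_{L^2(I)}^2 .
\]
This proves (i). For (ii), choose $b$ with $\nm b_s\le1$ and
$\gamma:=\sum_I|I|^{2\alpha+1}b_I^2\ge\Gamma_1/2$. The function
$f_0=\sum_I|I|^{2\alpha+1}b_I\psi_{J(I)}$ vanishes on $T$ and has $\ip{f_0}b=\gamma$.
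Lemma~\ref{lem:bump} gives $\nm{f_0}_\alpha^2\lesssim\gamma$. Take $f=f_0/\nm{f_0}_\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comup}}

\textbf{Step 1: the moment equation.}
Since $\E[Z_1\ip{\Pi Z_1}b]=S\Sigma Qb+\sigma_\delta^2\Pi^*b$,
\[
 \E\hat F(b)=AS\Sigma(\beta-b)+AS(\Sigma-\Sigma_0)(b-Qb).
\]
By \eqref{eq:star}, $|ASf|_*\le\nm f_\alpha$. By Lemma~\ref{lem:grid}(i), the last term
therefore has norm $\lesssim\rho\,\Gamma(T)^{1/2}$ for $b\in\Theta_s$.

The fluctuation $\hat F(b)-\E\hat F(b)$ is the centered average of the rank-one operators
$AZ_i\otimes(Y_i,\Pi Z_i)$, applied to $(1,-b)$. Since $AA^\top=\mathrm{diag}(1/N_k(d))$,
the matrix form of \eqref{eq:star} gives
\[
 \E|AZ_1|_*^2\le C_\lambda d+\sigma_\delta^2d^{2\alpha-1}\sum_k1/N_k(d)\lesssim n\vv_d .
\]
By Lemma~\ref{lem:grid}(i) and Gaussian fourth moments, the centered average has expected
squared Hilbert--Schmidt norm $\lesssim\vv_d$. Thus
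\[
 \Xi=\sup_{b\in\Theta_s}|\hat F(b)-AS\Sigma(\beta-b)|_*
 \quad\text{satisfies}\quad \E\,\Xi^2\lesssim\vv_d+\rho^2\Gamma(T).
\]
Put $h=\beta-\tilde\beta$ and $a=|AS\Sigma h|_*$. Then
$a\le|\hat F(\tilde\beta)|_*+\Xi\le|\hat F(\beta)|_*+\Xi\le2\Xi$.

\textbf{Step 2: a sampling inequality.}
We show that, for all $f\in H^\alpha$,
\begin{equation}\label{eq:samp}
 \nm f_0\lesssim d^{-1/2}|ASf|+d^{-\alpha}\nm f_\alpha .
\end{equation}
This is trivial for $d<2p$. Otherwise, by the intermediate value theorem, the $k$th entry
of $ASf$ equals $f(x_k)$ for some $x_k$ in the $k$th cell. Group the cells into intervals
of between $2p$ and $4p$ cells. In each interval, use as nodes the points $x_k$ of its
cells numbered $1,3,\dots,2p-1$. Lemma~\ref{lem:interp} then gives \eqref{eq:samp}.

\textbf{Step 3: stability.}
Let $f=\Sigma h$, and let $f'$ attain the minimum in \eqref{eq:star} for the vector $ASf$.
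Put $x=\nm h_{-\alpha}$ and $y=d^{-\alpha}\nm h_0$. Then $\nm f_\alpha\le C_\lambda x$,
$\nm{f'}_\alpha\le a$ and $d^{-1/2}|AS(f-f')|\le d^{-\alpha}a$. By \eqref{eq:samp},
$\nm{f-f'}_0\lesssim d^{-\alpha}(a+x)$. Therefore
\[
 c_\lambda x^2\le\ip h{f'}+\ip h{f-f'}\le xa+Cy(a+x),
\]
which gives $x\lesssim a+y$. For any $K\ge1$, splitting the frequencies at $\jb r=d/K$
shows that $y\le K^{-\alpha}x+2R_0K^sd^{-\nu/2}$. Take a large constant $K$. Then
$x\lesssim a+d^{-\nu/2}$, and so
$\E\nm h_\Sigma^2\lesssim d^{-\nu}+\vv_d+\rho^2\Gamma(T)$. \qed

\subsection{Proof of Theorem~\ref{thm:comlow}}\label{app:comlow}

\textbf{Step 1: the term $\varphi(T)$.}
Take $\Sigma=\Sigma_0$ and any $d\ge1$. For the $k$th cell $I_k$, put
$g_k=a_kd^{-\alpha-1/2}\psi_{I_k}$ and $b_k=\Sigma^{-1}g_k$. Lemma~\ref{lem:bump} gives
$\nm{b_k}_\Sigma^2\asymp a_k^2$ and $\nm{b_k}_s^2\lesssim a_k^2d^\nu$. Also
$\sup g_k^2\lesssim a_k^2d^{1-2\alpha}$. The supports are disjoint, so \eqref{eq:Ibound} and
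Lemma~\ref{lem:bump} give
\[
 \cI_1^\Sigma\Big(\sum_kx_kg_k\Big)\lesssim
 n\min\Big\{\sum_kx_k^2a_k^2,\ d^{1-2\alpha}\sum_kx_k^2a_k^2N_k(d)\Big\}.
\]
Thus Lemma~\ref{lem:cube}(ii) applies if $\sum_ka_k^2\le d^{-\nu}$ and either
$a_k^2\le1/n$ for all $k$, or $a_k^2\le d^{2\alpha-1}/(nN_k(d))$ for all $k$. Maximizing
$\sum_ka_k^2$ shows that $\Rs(\{\Sigma_0\})\gtrsim d^{-\nu}\wedge\vv_d$.

Now take the smallest $d$ with $\vv_d>d^{-\nu}$. If $d=1$, then $\varphi(T)\le3$. Otherwise
$\varphi(T)\le2(d-1)^{-\nu}$. In both cases $\Rs(\{\Sigma_0\})\gtrsim\varphi(T)$.

\textbf{Step 2: the term $\rho^2\Gamma(T)$.}
Take $f,b$ from Lemma~\ref{lem:grid}(ii), and put $\epsilon=\rho/(3\bar c)\le1/3$. Let $X$
have covariance $\Sigma_0$, and set $X'=X+\epsilon\ip X{e_0}f$. For every $v$,
\[
 \ip{X'}v=\ip X{v+\epsilon\ip fve_0},\qquad
 \nm{\epsilon\ip fve_0}_{-\alpha}\le\epsilon\nm v_{-\alpha}.
\]
So the covariance $\Sigma'$ of $X'$ lies between $(1-\epsilon)^2\Sigma_0$ and
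$(1+\epsilon)^2\Sigma_0$, and $\Sigma'\in\cC_\alpha(\rho)$. Put $\beta'=R_0b/2$ and
$\beta=\beta'+\epsilon\ip f{\beta'}e_0$. Both lie in $\Theta_s$. We have $SX'=SX$ and
$\ip{X'}{\beta'}=\ip X\beta$, so $(\Sigma',\beta')$ and $(\Sigma_0,\beta)$ generate the same
data. Since $\nm{\beta-\beta'}_{-\alpha}^2\gtrsim\rho^2\Gamma(T)$, the two-point bound
finishes the proof. \qed

\section{Upper and Lower Bounds Under General Design}\label{app:gen}

We use the minimax theorem of \citet{Fan53} in the following form. Suppose that $F(x,y)$ is
convex and lower semicontinuous in $x$ on a compact convex set, and concave in $y$ on a
convex set. Then $\min_x\sup_yF=\sup_y\min_xF$.

\subsection{Proof of Theorem~\ref{thm:genup}}

\textbf{Step 1: the cross-covariance.}
Let $\mathcal Gg=(V_i^{-1/2}S_ig)_i$ and $y=(V_i^{-1/2}Y_iZ_i)_i$. Then
$|\mathcal Gg|^2=\cI_1(g)$. With $g=\Sigma\beta$ we have $\E y=\mathcal Gg$, and Gaussian
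fourth moments give $\mathrm{Cov}(y)\preceq C\,\Id$.

Let $L$ range over the weakly compact unit ball of Hilbert--Schmidt maps from the space of
$y$ into $H^\alpha$. Let $\Omega=\sum_kg_k\otimes g_k$ range over finite sums with
$\sum_k\nm{g_k}_{s+2\alpha}^2\le1$; these form a convex set. The function
\[
 F(L,\Omega)=\sum_k\nm{g_k-L\mathcal Gg_k}_\alpha^2+\nm L_{\HS}^2
\]
is convex and continuous in $L$, and affine in $\Omega$.

Fix $\Omega$, and let $B$ be the map $x\mapsto\sum_kx_kg_k$. By the ridge regression
formula, the unconstrained minimum over $L$ is $\nm{B'}_{\HS}^2$, where
$B'=B\{\Id+(\mathcal GB)^\top\mathcal GB\}^{-1/2}$. The minimizer lies in the unit ball,
because $F(0,\Omega)\le1$. Since $B'$ is $B$ times a contraction, its columns $g_k'$ satisfy
$\sum_k\nm{g_k'}_{s+2\alpha}^2\le1$. Also $|\mathcal GB'x|\le|x|$. So the minimum is at most
$\Phi$.

By the minimax theorem, a single $L$ has $F(L,\Omega)\le\Phi$ for all $\Omega$. Since
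$\nm g_{s+2\alpha}\le C_\lambda R_0$, the estimator $\hat g=Ly$ satisfies
$\E\nm{\hat g-g}_\alpha^2\lesssim\Phi$.

\textbf{Step 2: the eigenvalues.}
Let $\mathcal H\Delta=(V_i^{-1/2}S_i\Delta S_i^*V_i^{-1/2})_i$, so that
$|\mathcal H\Delta|^2=\cI_2(\Delta)$. Fix $r$. For $\Delta\in\mathcal B$, rescaling shows that
$\Delta_r\le\omega_r(1+|\mathcal H\Delta|)$. In other words,
\[
 \sup_{\Delta\in\mathcal B}\ \min_{|W|\le\omega_r}
 \{\Delta_r-\ip W{\mathcal H\Delta}\}\le\omega_r ,
\]
where $W=(W_i)_i$ is a tuple of symmetric matrices. By the minimax theorem and the symmetry
of $\mathcal B$, some $W$ with $|W|\le\omega_r$ has
$|\Delta_r-\ip W{\mathcal H\Delta}|\le\omega_r$ on $\mathcal B$. Consider the statistic
\[
 \sum_i\tr\big\{W_iV_i^{-1/2}(Z_iZ_i^\top-\sigma_\delta^2\Id)V_i^{-1/2}\big\}.
\]
Its mean is $\ip W{\mathcal H\Sigma}$. Since $\Sigma/C_\lambda\in\mathcal B$, this mean is
within $C_\lambda\omega_r$ of the eigenvalue $\lambda_r$. Its variance is $\lesssim|W|^2$.
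Let $\hat\lambda_r$ be its projection onto
$[c_\lambda\jb r^{-2\alpha},C_\lambda\jb r^{-2\alpha}]$. Then
$\E(\hat\lambda_r-\lambda_r)^2\lesssim\omega_r^2$.

\textbf{Step 3: the ratio.}
Since $\Phi>0$, we can choose $d$ with $d^{-\nu}\le\Phi$. Put
$\hat\beta=\sum_{\jb r\le d}(\hat g_r/\hat\lambda_r)e_r$. The identity
$\hat g_r/\hat\lambda_r-\beta_r=\{\hat g_r-g_r+\beta_r(\lambda_r-\hat\lambda_r)\}/\hat\lambda_r$
gives
\[
 \E\nm{\hat\beta-\beta}_\Sigma^2\lesssim d^{-\nu}+\E\nm{\hat g-g}_\alpha^2
 +\sum_r\jb r^{2\alpha}\beta_r^2\omega_r^2\lesssim\Phi+\Psi .
\]
If $\Sigma$ is known, take $\hat\lambda_r=\lambda_r$, and the last sum is absent. \qed

\subsection{Proof of Theorem~\ref{thm:genlow}}

For (a), apply Lemma~\ref{lem:cube}(ii) to $b_k=\Sigma^{-1}g_k$, where $(g_k)$ is any family
in the definition of $\Phi$.

For (b), fix $r$ and $\Delta\in\mathcal B$ with $\cI_2(\Delta)\le1$. For a small constant
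$\epsilon$, put
\[
 \Sigma^\pm=\Sigma_0\pm\epsilon\Delta,\qquad
 \beta^\pm=\epsilon\jb r^{-s-2\alpha}(\Sigma^\pm)^{-1}e_r,\qquad
 (\sigma_\varepsilon^\pm)^2=\bar\sigma^2-\nm{\beta^\pm}_{\Sigma^\pm}^2 .
\]
Both points are admissible, and they have the same $\Sigma\beta$ and the same $\Var Y$. By
Lemma~\ref{lem:kl}, their divergence is $\lesssim\epsilon^2$. Moreover,
$\nm{\beta^+-\beta^-}_{-\alpha}^2\asymp\jb r^{2\alpha-2s}\Delta_r^2$. The two-point bound gives
$\Rs(\cL_\alpha)\gtrsim\Psi$. Combine this with (a). \qed

\subsection{Proof of Theorem~\ref{thm:pell}}

\textbf{Step 1: the lower bound.}
Theorem~\ref{thm:comlow} with $\rho=0$ and \eqref{eq:eval} give $r_{n,m}+m^{-\nu}$.

There are at most $m^2$ lags $t_j-t_k$ modulo one. So some open interval
$J\subset[1/3,1/2]$ with $|J|\gtrsim m^{-2}$ contains no lag. The set of lags is symmetric,
so $-J$ contains none either. Let $\Delta$ be the operator with kernel $a(t-u)$, where
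$a(x)=|J|^{2\alpha}\{\psi_J(x)+\psi_J(-x)\}/2$. Then $S\Delta S^*=0$, and $\Delta$ is diagonal with
\[
 \Delta_r=|J|^{2\alpha}\int\psi_J(x)\cos(2\pi rx)\,dx,\qquad
 |\Delta_r|\lesssim|J|^{2\alpha}(1+|r||J|)^{-2\alpha}\le\jb r^{-2\alpha}.
\]
In particular, $\Delta_0=|J|^{2\alpha}$ and $-\Delta_0\le\Delta_1\le-\Delta_0/2$.

For a small constant $\epsilon$, the operators $\Sigma^\pm=\Sigma_0\pm\epsilon\Delta$ lie in
$\cL_\alpha$. Let $\lambda_r^\pm$ be their eigenvalues. Put $g=g_0e_0+g_1e_1$, where
$g_r=\epsilon(\lambda_r^+\lambda_r^-\Delta_0/|\Delta_r|)^{1/2}$, and let
$\beta^\pm=(\Sigma^\pm)^{-1}g\in\Theta_s$. The two values of $\Var Y$ differ by
\[
 \sum_{r=0}^1g_r^2\Big(\frac1{\lambda_r^-}-\frac1{\lambda_r^+}\Big)
 =2\epsilon^3\Delta_0\sum_{r=0}^1\frac{\Delta_r}{|\Delta_r|}=0 .
\]
The two points also share $\E YZ$ and $\E ZZ^\top$, so their laws coincide. Since
$|\beta_0^+-\beta_0^-|\asymp\Delta_0$, the risk is $\gtrsim|J|^{4\alpha}\gtrsim m^{-8\alpha}$.

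\textbf{Step 2: aliasing on $T^\circ$.}
The integers $m_1,m_2$ satisfy $m_2^2-2m_1^2=\pm1$ and $m/9\le m_1\le m_2\le2m_1$. They are
co-prime, and $m_2$ is odd, which makes the two subgrids disjoint. The grid is regular, so
$\Phi\asymp\varphi(T^\circ)\asymp r_{n,m}+m^{-\nu}$. By Theorem~\ref{thm:genup}, it remains to
bound $\Psi$.

Let $\Delta\in\mathcal B$ with $\cI_2(\Delta)\le1$. We always have
$\jb r^{2\alpha-2s}\Delta_r^2\le\jb r^{-\nu}$, so we may assume that $u:=|r|\le m_1/4$. For
$a=1,2$, let $w_a\in\R^m$ have entries $e_r(t)/m_a$ on $T^{(a)}$ and zero elsewhere. Put
$D_\ell^{(a)}=w_a^\top Se_\ell$.

On each subgrid, $\sin(2\pi kt)$ averages to zero, and so does $\cos(2\pi kt)$ unless $m_a$
divides $k$. The product formulas therefore give $D_r^{(a)}=1$, $D_{-r}^{(a)}=0$ for $r\ne0$,
and $|D_\ell^{(a)}|\le2$. They also give $D_\ell^{(a)}=0$ unless
$|\ell|\equiv\pm u\pmod{m_a}$. With $V=S\Lambda S^*+\Id$, it follows that
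$w_a^\top Vw_a\lesssim\jb r^{-2\alpha}+m^{-1}$. Since $\cI_2(\Delta)\le1$,
\begin{equation}\label{eq:alias}
 \Big|\Delta_r+\sum_{|\ell|\ne u}\Delta_\ell D_\ell^{(1)}D_\ell^{(2)}\Big|
 =|w_1^\top S\Delta S^*w_2|\lesssim n^{-1/2}(\jb r^{-2\alpha}+m^{-1}).
\end{equation}

\textbf{Step 3: common aliases are far away.}
Suppose that $L\ge0$, $L\ne u$, and $L\equiv\pm u$ modulo both $m_1$ and $m_2$. We show that
$L\gtrsim m^2/\jb r$. If the two signs agree, or if $u=0$, then $L\ge m_1m_2-u$. Otherwise
$L=jm_1\pm u=km_2\mp u$ with integers $j\ge1$ and $k$. Since $j^2-2k^2$ is a nonzero integer,
\[
 m_2^2\le m_2^2|j^2-2k^2|=|m_2^2j^2-2(jm_1\pm2u)^2|\le j^2+8jm_1u+8u^2 .
\]
Here $8u^2\le m_2^2/2$, which forces $j\ge m_2/(32u)$. So $L\ge3jm_1/4\gtrsim m^2/u$.

These $L$ lie in at most four residue classes modulo $m_1m_2$. Hence the sum in
\eqref{eq:alias} is $\lesssim(\jb r/m^2)^{2\alpha}$, and
\[
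 \jb r^{2\alpha-2s}\Delta_r^2\lesssim\jb r^{6\alpha-2s}m^{-8\alpha}+\frac1n
 +\min\Big\{\frac{\jb r^{2\alpha+1}}{nm},\ \jb r^{-\nu}\Big\}.
\]
For $1\le\jb r\le m$, the first term is at most $m^{-8\alpha}+m^{-\nu}$. The minimum is at most
$(nm)^{-\nu/\kappa}$. Thus $\Psi\lesssim r_{n,m}+m^{-\nu}+m^{-8\alpha}$. \qed

\medskip
On the equally spaced grid, Step 1 has $|J|\asymp1/m$, and Step 2 with $w_1=w_2$ has aliases
starting at order $m$. The same proof then returns the rate $r_{n,m}+m^{-\nu}+m^{-4\alpha}$
of \citet{CL26}.

\section{Auxiliary Results}

Fix a nonnegative $\psi\in C_c^\infty(0,1)$ with integral one. For an interval $J\subset[0,1]$
with left endpoint $x$, put $\psi_J(t)=|J|^{-1}\psi((t-x)/|J|)$.

\begin{lemma}[Bumps]\label{lem:bump}
For $u\ge0$ and disjoint intervals $J$,
$\nm{\sum_Jc_J\psi_J}_u^2\le C_u\sum_Jc_J^2|J|^{-1-2u}$. Moreover,
$\nm{\psi_J}_u^2\ge c_u|J|^{-1-2u}$.
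\end{lemma}

\begin{proof}
For integer $u$, the upper bound follows from scaling and the disjoint supports. Interpolation
between weighted $\ell^2$ spaces gives it for all $u$. For the lower bound, note that
$\nm{\psi_J}_0^2\ge1/|J|$ and that all Fourier coefficients of $\psi_J$ are at most $\sqrt2$ in
absolute value. So the frequencies with $\jb r>1/(8|J|)$ carry energy at least $1/(2|J|)$.
\end{proof}

\begin{lemma}[Local interpolation]\label{lem:interp}
Let $p>\alpha$ be an integer. Consider finitely many disjoint intervals $I\subset[0,1]$, each
with $p$ nodes at mutual distances at least $c_0|I|$. Let $\Pi_If$ be the polynomial of degree
less than $p$ that interpolates $f$ at the nodes of $I$. Then
\[
 \nm{\Pi_If}_{L^2(I)}^2\le C|I|\sum_{\text{nodes }x\in I}f(x)^2,\qquad
 \sum_I|I|^{-2\alpha}\nm{f-\Pi_If}_{L^2(I)}^2\le C\nm f_\alpha^2 .
\]
The constant depends on $p$ and $c_0$, and is uniform for $\alpha$ in compact subsets of
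$(1/2,p)$.
\end{lemma}

\begin{proof}
The Lagrange basis is bounded on $I$ by $c_0^{1-p}$, which gives the first bound.

For the second, write $f=\sum_{j\ge0}f_j$, where in this proof $f_j$ is the part of $f$ with
$2^{j-1}<\jb r\le2^j$. The series converges uniformly. Put
$a_{jI}^2=\sum_{k=0}^p4^{-jk}\nm{f_j^{(k)}}_{L^2(I)}^2$, so that
$\sum_Ia_{jI}^2\le C\nm{f_j}_0^2$. Let $x=2^j|I|$ and $v=f_j-\Pi_If_j$.

By Rolle's theorem, each of $v,v',\dots,v^{(p-1)}$ has a zero in $I$. Hence
$\nm v_{L^2(I)}\le|I|^p\nm{f_j^{(p)}}_{L^2(I)}\le x^pa_{jI}$. If $x>1$, we use instead
\[
 \sup_If_j^2\le|I|^{-1}\nm{f_j}_{L^2(I)}^2+2\nm{f_j}_{L^2(I)}\nm{f_j'}_{L^2(I)}
 \le3\cdot2^ja_{jI}^2,
\]
which gives $\nm v_{L^2(I)}\le Cx^{1/2}a_{jI}$. Therefore
\[
 |I|^{-\alpha}\nm{f-\Pi_If}_{L^2(I)}\le C\sum_j
 \min\{(2^j|I|)^{p-\alpha},(2^j|I|)^{1/2-\alpha}\}\,2^{j\alpha}a_{jI}.
\]
The minima are summable in $j$, uniformly in $I$. Apply the Cauchy--Schwarz inequality and sum
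over $I$.
\end{proof}

\begin{lemma}[Matrix averages]\label{lem:matrix}
Let $M_1,\dots,M_n$ be independent copies of a random matrix with at most $2d$ rows and $2d$
columns. Suppose that $\E(x^\top M_1y)^2\le C_0$ for all unit vectors $x,y$. Suppose also that,
for some $\epsilon\in(0,1)$ and all $k\ge2$,
$(\E\nm{M_1}_{\rm op}^k)^{2/k}\le C_kn^{1-\epsilon}/d$. Then
$\Xi=\nm{n^{-1}\sum_iM_i-\E M_1}_{\rm op}$ satisfies
\[
 \E\,\Xi^2\le Cd/n,\qquad \mathbb P\big(\Xi>C\sqrt{d/n}\big)\le2e^{-d}+Cn^{-3},
\]
where $C$ depends only on $C_0$, $\epsilon$ and $(C_k)$.
\end{lemma}

\begin{proof}
Split $M_i$ according to whether $\nm{M_i}_{\rm op}\le\tau:=\sqrt{n/d}$. This gives
$\Xi\le\Xi'+\Xi''$, for the small and the large parts. With $k=10/\epsilon$,
\[
 \E\,\Xi''^2\le4\tau^{2-k}\E\nm{M_1}_{\rm op}^k\le C\tau^2n^{-5}\le Cn^{-4}.
\]
For the small part and fixed unit vectors $x,y$, Bernstein's inequality bounds the deviation by
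$C(\sqrt{z/n}+\tau z/n)$, except with probability $2e^{-z}$. Take $z=(4\log9+t)d$ with $t\ge1$,
and use a union bound over $1/4$-nets of the two spheres, which have at most $9^{2d}$ points
each. This gives $\mathbb P(\Xi'>Ct\sqrt{d/n})\le2e^{-td}$. Integration in $t$ gives the first
claim. The case $t=1$, with Markov's inequality for $\Xi''$, gives the second.
\end{proof}

\end{document}
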